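\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Px}{\mathbb{P}}
\newcommand{\kp}{\kappa}
\newcommand{\posm}{\mathcal{S}_d^+(\R)}
\newcommand{\corr}{\mathfrak{C}_d(\R)}
\newcommand{\corri}{\mathfrak{C}_d^*(\R)}
\newcommand{\aff}{\mathcal{A}_d}
\newcommand{\pd}[2]{\partial_{\{#1,#2\}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Existence Proof for the Mean-Reverting SDE\\ on Correlation Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

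\begin{abstract}
We give a short, self-contained proof of the existence and uniqueness theorem of Ahdida and Alfonsi for their mean-reverting SDE on correlation matrices. A singular $d\times d$ correlation matrix is the Gram matrix of $d$ unit vectors of $\R^{d-1}$. Rotating these vectors one at a time shows that the generator satisfies the maximum principle, and the process is then obtained from a matrix exponential. No Wishart process, time change, approximating sequence or tightness argument is needed. The same calculation proves that the elementary generators commute, and gives a necessary and sufficient condition on the parameters for existence.
\end{abstract}

\noindent{\it AMS Class 2020:} 60H10, 60J60, 60J35.

\section*{Introduction}

This paper is about the construction of Mean-Reverting Correlation (MRC) processes. Ahdida and Alfonsi~\cite{AA} introduced these diffusions on the set $\corr$ of correlation matrices as a matrix version of the Wright-Fisher diffusion, in order to model the dependence between financial assets. The difficult point is their existence: the boundary of $\corr$ is not smooth for $d\ge3$, the process may reach it, and the coefficients are not Lipschitz there.

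We first recall the equation, with the notations listed at the end of this introduction. Let $d\ge2$ and let $W$ be a $d\times d$ matrix of independent standard Brownian motions. Given $x,c\in\corr$ and nonnegative diagonal matrices $\kp=\diag(\kp_1,\dots,\kp_d)$ and $a=\diag(a_1,\dots,a_d)$, the SDE is
\begin{equation}\label{SDE}
X_t=x+\int_0^t\big(\kp(c-X_s)+(c-X_s)\kp\big)ds+\sum_{i=1}^d a_i\int_0^t\Big(\sigma_i(X_s)\,dW_s\,e^i_d+e^i_d\,dW_s^T\,\sigma_i(X_s)\Big),
\end{equation}
where $\sigma_i(x)=\sqrt{x-xe^i_dx}$. Solutions are always understood to be continuous and to take their values in $\corr$. The main result of~\cite{AA} is that, for every $x\in\corr$, there is a weak solution, unique in law, provided that
\begin{equation}\label{weak}
b:=\kp c+c\kp-(d-2)a^2\in\posm\quad\text{or}\quad d=2.
\end{equation}
They also obtain a unique strong solution, which stays invertible, when $x$ is invertible and
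\begin{equation}\label{strong}
\kp c+c\kp-d\,a^2\in\posm.
\end{equation}
We prove both statements under exactly these assumptions (Theorems~\ref{thm_weak} and~\ref{thm_strong}).

The construction of the weak solution in~\cite{AA} has several stages. It starts from the existence of Wishart processes (Bru~\cite{Bru}), which are normalized and time-changed to get elementary MRC processes. The generators of these processes are then shown to commute. Last, two successive approximation schemes are built, each of which is shown to be tight and to converge to a solution of a martingale problem. See also the book chapter~\cite{Alfonsi}.

General tools are available as well. The maximum principle for a generator is known to give a solution of its martingale problem (Ethier and Kurtz~\cite[Theorem~4.5.4]{EK}). Cuchiero, Larsson and Svaluto-Ferro~\cite[Section~2]{CLS} show that it is equivalent to well-posedness for polynomial operators on compact sets. The difficulty is to verify it on the boundary. The criterion of Abi Jaber, Bouchard and Illand~\cite[Theorem~2.3]{ABI} does this for any closed set, through an inequality that involves the normal cone and the derivative and pseudo-inverse of the covariance matrix at each boundary point. The existence theorem of Filipovi\'c and Larsson~\cite[Theorem~5.3]{FL} asks the generator $L$ to satisfy $Lp>0$ on the zeros of each polynomial $p$ that defines the domain. For $p=\det$, this fails at all matrices of rank at most $d-2$, see~\eqref{Ldet}.

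Our contribution is a direct verification of the maximum principle, which treats all boundary points at once. In the interior of $\corr$ the principle is immediate. A boundary point has rank at most $d-1$, so it is the Gram matrix of $d$ points on a sphere of dimension $d-2$. The generator is a nonnegative combination of the Laplacians of this sphere in each of the $d$ points, plus a drift that points inwards under~\eqref{weak}. Each of these terms is nonpositive at a maximum. This also explains the constant $d-2$ in~\eqref{weak}. The passage from the maximum principle to the process takes half a page, and we include it, so that none of the results above is used. Besides It\^o calculus, we only need the theorems of Stone-Weierstrass, Riesz and Kolmogorov, and the usual equivalence between SDEs and martingale problems.

Several ingredients come from earlier work. The splitting~\eqref{split} of the generator, the use of moments for uniqueness and the one-dimensional version of the bound~\eqref{fourth} are in~\cite{AA}. So is the use of $\log\det$ for strong solutions, which goes back to~\cite{Bru}; there we only shorten the calculation. The matrix exponential is the basic tool of the theory of polynomial processes~\cite{CKT,FL}. The description of correlation matrices by unit vectors is classical (see~\cite{BLP} for a recent study). Lemma~\ref{lem_sphere} is the analogue for spheres of the fact that the Gram matrix of independent Brownian motions is a Wishart process~\cite{Bru}, and extends the known link between spherical Brownian motion and Wright-Fisher diffusions~\cite{MMU}. We have not found it applied to the existence problem for~\eqref{SDE}.

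The paper is organized in three sections. Section~\ref{sec_gen} computes the generator and proves the maximum principle. Section~\ref{sec_exist} proves the two existence and uniqueness theorems. Section~\ref{sec_more}, which is not needed for them, recovers the commutation theorem of~\cite{AA} and determines all the parameters for which~\eqref{SDE} can be solved from every starting point.

\subsection*{Notations}
\begin{itemize}
\item $\posm$ is the set of symmetric positive semidefinite $d\times d$ matrices, and $\sqrt{x}$ is the square root of $x$ in this set. We write $I_d$ for the identity, $\adj(x)$ for the adjugate, and $e^i_d$ for the matrix whose only nonzero entry is a $1$ in position $(i,i)$.
\item $\aff$ is the affine space of symmetric matrices with unit diagonal. We identify it with the Euclidean space $\R^{d(d-1)/2}$ through the coordinates $x_{i,j}$, $i<j$, and $\pd ij=\pd ji$ is the corresponding derivative. Polynomials are polynomial functions on $\aff$.
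\item $\corr=\aff\cap\posm$ is compact and convex. Its interior in $\aff$ is the set $\corri$ of invertible correlation matrices.
\item For a symmetric matrix $y$ with positive diagonal, ${\bf p}(y)\in\aff$ has entries $y_{i,j}/\sqrt{y_{i,i}y_{j,j}}$. It belongs to $\corr$ when $y\in\posm$.
\item For unit vectors $u_1,\dots,u_d$ of $\R^n$, $G(u)=(\langle u_i,u_j\rangle)_{1\le i,j\le d}$ is their Gram matrix. The matrices of this form are exactly the correlation matrices of rank at most $n$.
\end{itemize}

\section{Some properties of the generator}\label{sec_gen}

\subsection{The generator and its splitting}

Let $x=G(u)\in\corr$. The matrix $x-xe^i_dx$ has entries $x_{j,k}-x_{i,j}x_{i,k}$, so it is the Gram matrix of the projections of $u_1,\dots,u_d$ on $u_i^\perp$. It is therefore positive semidefinite, with zero $i$-th row and column, and the same holds for $\sigma_i(x)$. Hence the $i$-th noise term of~\eqref{SDE} only moves the coordinates $x_{i,j}$, $j\ne i$, with covariances $a_i^2(x_{j,k}-x_{i,j}x_{i,k})dt$. These $d$ terms are driven by different columns of $W$, and the drift has zero diagonal. Thus~\eqref{SDE} is an SDE in $\aff$, with generator
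\begin{equation}\label{gen}
L=\sum_{i<j}(\kp_i+\kp_j)(c_{i,j}-x_{i,j})\pd ij+\frac12\sum_{i=1}^da_i^2M_i,
\qquad M_i=\sum_{j,k\ne i}(x_{j,k}-x_{i,j}x_{i,k})\pd ij\pd ik .
\end{equation}
For a symmetric matrix $h$, we set
\[
D_i=\sum_{j\ne i}x_{i,j}\pd ij,\qquad V_h=\sum_{i<j}\Big(h_{i,j}-\frac{h_{i,i}+h_{j,j}}2\,x_{i,j}\Big)\pd ij .
\]
Differentiating the entries of ${\bf p}(x+th)$ gives
\begin{equation}\label{Vh}
V_hf(x)=\frac{d}{dt}\Big|_{t=0}f\big({\bf p}(x+th)\big).
\end{equation}
The matrix $b$ of~\eqref{weak} has entries $b_{i,i}=2\kp_i-(d-2)a_i^2$ and $b_{i,j}=(\kp_i+\kp_j)c_{i,j}$ for $i\neq j$, so that
\begin{equation}\label{split}
L=V_b+\frac12\sum_{i=1}^da_i^2\big(M_i-(d-2)D_i\big).
\end{equation}

\subsection{A link with the sphere}

The operators in the last sum are second derivatives along great circles.

\begin{lemma}\label{lem_sphere}
Let $u_1,\dots,u_d$ be unit vectors of $\R^n$, $x=G(u)$ and $1\le i\le d$. Let $w_1,\dots,w_{n-1}$ be an orthonormal basis of $u_i^\perp$, and let $x^m(\theta)\in\corr$ be the Gram matrix obtained when $u_i$ is replaced by $u_i\cos\theta+w_m\sin\theta$. Then, for every polynomial $f$,
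\[
\big(M_i-(n-1)D_i\big)f(x)=\sum_{m=1}^{n-1}\frac{d^2}{d\theta^2}\Big|_{\theta=0}f\big(x^m(\theta)\big).
\]
\end{lemma}

\begin{proof}
The only coordinates that move are $x^m_{i,j}(\theta)=x_{i,j}\cos\theta+\langle w_m,u_j\rangle\sin\theta$, $j\ne i$. By the chain rule, the $m$-th term of the sum is
\[
\sum_{j,k\ne i}\langle w_m,u_j\rangle\langle w_m,u_k\rangle\,\pd ij\pd ik f(x)-D_if(x).
\]
Since $u_i,w_1,\dots,w_{n-1}$ is an orthonormal basis of $\R^n$, we have $\sum_m\langle w_m,u_j\rangle\langle w_m,u_k\rangle=x_{j,k}-x_{i,j}x_{i,k}$.
\end{proof}

\subsection{The maximum principle}

\begin{proposition}\label{prop_max}
Assume~\eqref{weak}. If a polynomial $f$ attains its maximum over $\corr$ at $x$, then $Lf(x)\le0$.
\end{proposition}

\begin{proof}
If $x$ is invertible, it is an interior point. The gradient of $f$ vanishes at $x$ and its Hessian is negative semidefinite. Since the coefficients of each $M_i$ form a positive semidefinite matrix, \eqref{gen} gives $Lf(x)\le0$.

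If $x$ is singular, we apply Lemma~\ref{lem_sphere} with $n=d-1$. Each function $\theta\mapsto f(x^m(\theta))$ is maximal at $0$, so $(M_i-(d-2)D_i)f(x)\le0$ for all $i$. By~\eqref{split}, it remains to see that
\begin{equation}\label{inward}
V_bf(x)\le0.
\end{equation}
When $b\in\posm$, this follows from~\eqref{Vh}, because ${\bf p}(x+tb)\in\corr$ for $t\ge0$. When $d=2$, $V_bf(x)$ is $\kp_1+\kp_2$ times the derivative of $f$ in the direction $c-x$, which is nonpositive because $\corr$ is convex.
\end{proof}

\section{Existence and uniqueness of MRC processes}\label{sec_exist}

\subsection{Strong solutions}

\begin{theorem}\label{thm_strong}
Assume~\eqref{strong} and let $x\in\corri$. Then~\eqref{SDE} has a strong solution, which is pathwise unique and almost surely stays in $\corri$ for all $t\ge0$.
\end{theorem}

\begin{proof}
For $x\in\corri$ and a fixed $i$, let $y$ be the matrix $x$ without its $i$-th row and column, and let $z=(x_{i,j})_{j\ne i}$. The Schur complement $y-zz^T$ is positive definite, and $\sigma_i(x)$ is its square root bordered by zeros. So the coefficients of~\eqref{SDE} are smooth on the open set $\corri$. The function $g=-\log\det$ is nonnegative there, since $\det x\le(\Tr(x)/d)^d=1$, and the sets $\{g\le n\}$ are compact. By the theory of SDEs with locally Lipschitz coefficients, there is a strong solution up to the time $\lim_n\tau_n$, where $\tau_n=\inf\{t\ge0:g(X_t)\ge n\}$, and every solution driven by $W$ agrees with it up to that time. We have to show that $\tau_n\to\infty$.

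With $r=z^Ty^{-1}z$, we have $\det x=(1-r)\det y$ and $(x^{-1})_{i,i}=1/(1-r)$. Hence
\[
M_ig=\Tr\Big[(y-zz^T)\Big(\frac{2y^{-1}}{1-r}+\frac{4y^{-1}zz^Ty^{-1}}{(1-r)^2}\Big)\Big]=\frac{2(d-1-r)+4r}{1-r}=2d\,(x^{-1})_{i,i}-2.
\]
The derivative of $g$ in a direction $h$ is $-\Tr(x^{-1}h)$, so~\eqref{gen} and~\eqref{strong} give
\[
Lg(x)=\Tr(2\kp-a^2)-\Tr\big[x^{-1}(\kp c+c\kp-d\,a^2)\big]\le2\Tr(\kp).
\]
By It\^o's formula, $n\,\Px(\tau_n\le t)\le\E[g(X_{t\wedge\tau_n})]\le g(x)+2t\Tr(\kp)$, and we let $n\to\infty$.
\end{proof}

\subsection{Weak solutions}

We now come to the main theorem. The last step of its proof uses the following standard fact (Karatzas and Shreve~\cite[Proposition~5.4.6]{KS}). Let $L$ be the generator of an SDE with bounded Borel coefficients, and let $X$ be a continuous process such that $f(X_t)-\int_0^tLf(X_s)ds$ is a martingale for all polynomials $f$ of degree at most two. Then $X$ solves the SDE for some Brownian motion, defined on an extension of the probability space. To apply it, we extend the coefficients of~\eqref{SDE} by zero outside $\corr$.

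\begin{theorem}\label{thm_weak}
Assume~\eqref{weak} and let $x\in\corr$. Then~\eqref{SDE} has a weak solution such that $\Px(\forall t\ge0,\ X_t\in\corr)=1$, and this solution is unique in law.
\end{theorem}

\begin{proof}
By~\eqref{gen}, $L$ maps the finite-dimensional space of polynomials of degree at most $k$ into itself, for each $k$. We can therefore define the polynomial $P_tf=e^{tL}f$ for every polynomial $f$. We have $P_{s+t}=P_sP_t$ and $\partial_tP_tf=LP_tf=P_tLf$.

\smallskip
\emph{The transition probabilities.} Let $T,\varepsilon>0$, and let $(t,y)$ maximize $P_tf(y)-\varepsilon t$ over $[0,T]\times\corr$. If $t>0$, the time derivative $LP_tf(y)-\varepsilon$ is nonnegative at this point, which contradicts Proposition~\ref{prop_max} applied to $P_tf$. Hence $t=0$, and $P_Tf\le\max_{\corr}f+\varepsilon T$ on $\corr$. Letting $\varepsilon\to0$ and doing the same for $-f$, we get
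\begin{equation}\label{contr}
\min_{\corr}f\le P_tf(y)\le\max_{\corr}f,\qquad t\ge0,\ y\in\corr.
\end{equation}
By the Stone-Weierstrass theorem, $(P_t)$ extends to a semigroup on the continuous functions on $\corr$ that still satisfies~\eqref{contr}. By the Riesz theorem, it is given by probability kernels on $\corr$. Kolmogorov's extension theorem then provides a $\corr$-valued Markov process $X$ with this semigroup and $X_0=x$.

\smallskip
\emph{Continuity of the paths.} For $y\in\corr$, the polynomial $f_y=\|\cdot-y\|^4$ vanishes to order four at $y$, so $f_y(y)=Lf_y(y)=0$. Let $C$ be the maximum of $|L^2f_y(z)|$ over $y,z\in\corr$. Taylor's formula in $t$ and~\eqref{contr} give
\begin{equation}\label{fourth}
P_tf_y(y)=\int_0^t(t-s)\,P_sL^2f_y(y)\,ds\le Ct^2.
\end{equation}
Thus $\E[\|X_{s+t}-X_s\|^4]\le Ct^2$. By Kolmogorov's criterion, we may take $X$ continuous, and it then stays in the closed set $\corr$ at all times.

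\smallskip
\emph{Existence.} By the Markov property and the identity $P_tf-f=\int_0^tP_sLf\,ds$, the process $f(X_t)-\int_0^tLf(X_s)ds$ is a martingale for every polynomial $f$. So $X$ is a weak solution of~\eqref{SDE}.

\smallskip
\emph{Uniqueness.} Let $X$ be any solution, with filtration $(\mathcal F_s)$, and let $f$ be a polynomial. By It\^o's formula, $(P_{t-s}f(X_s))_{0\le s\le t}$ is a bounded local martingale, so $\E[f(X_t)\,|\,\mathcal F_s]=P_{t-s}f(X_s)$. By density, this holds for continuous $f$. Hence $X$ is a Markov process with semigroup $(P_t)$, which determines its law.
\end{proof}

\begin{remark}\label{rem_inward}
Assumption~\eqref{weak} was only used to get~\eqref{inward} at a singular maximum point. This inequality is also clear when the flow of the vector field $V_b$ preserves $\corr$. The proof therefore covers this weaker sufficient condition, which is pointed out in~\cite{AA}.
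\end{remark}

\section{Two further results on MRC processes}\label{sec_more}

\subsection{Commutation of the elementary generators}

For $\alpha\in\R$, let $L_i=\frac12(M_i-\alpha D_i)$. When $\kp=\frac\alpha2a^2$ and $c=I_d$, \eqref{gen} reads $L=\sum_ia_i^2L_i$. The following theorem is the basis of the simulation schemes of~\cite{AA}, where it is proved once with Wishart processes and once by expanding both products.

\begin{theorem}
For all $\alpha\in\R$ and $1\le i,j\le d$, we have $L_iL_j=L_jL_i$.
\end{theorem}

\begin{proof}
Suppose first that $\alpha=n-1$ for an integer $n\ge d$. Lemma~\ref{lem_sphere} says that $2(L_if)\circ G=\Delta_i(f\circ G)$, where $\Delta_i$ is the Laplacian of the unit sphere of $\R^n$ in the variable $u_i$. The operators $\Delta_i$ commute and $G$ is onto $\corr$, so $(L_iL_j-L_jL_i)f$ vanishes on $\corr$ for every polynomial $f$. This expression is a polynomial in $(\alpha,x)$, so it vanishes identically.
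\end{proof}

\subsection{The exact set of admissible parameters}

A vector $v\in\R^d$ is called \emph{balanced} if $|v_i|\le\sum_{j\ne i}|v_j|$ for all $i$. If $x\in\corr$ and $xv=0$, then $v$ is balanced, since $v_i=-\sum_{j\ne i}x_{i,j}v_j$ and $|x_{i,j}|\le1$. This description of null vectors and its converse are known from Delorme and Poljak~\cite{DP}, see also~\cite{LP}; we prove the part that we need.

\begin{theorem}
The SDE~\eqref{SDE} has a weak solution for every $x\in\corr$ if and only if $v^Tbv\ge0$ for every balanced vector $v$. The solution is then unique in law.
\end{theorem}

\begin{proof}
Suppose that the condition holds. By Remark~\ref{rem_inward}, it is enough to check~\eqref{inward} at a singular maximum point $x$. Let $h=b+\varepsilon I_d$ with $\varepsilon>0$. The compact set of unit vectors $v$ with $v^Thv\le0$ does not meet $\ker x$, so $v^Txv$ is bounded below on it by a positive constant. Hence $x+th\in\posm$ for small $t\ge0$, and $V_hf(x)\le0$ by~\eqref{Vh}. We conclude by letting $\varepsilon\to0$.

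Conversely, suppose that there is a solution from every point, and let $x\in\corr$ be singular. For the solution started at $x$, we have $0\le\E[\det X_t]=\int_0^t\E[L\det(X_s)]ds$, so $L\det(x)\ge0$. Since $\det$ vanishes on all Gram matrices of vectors of $\R^{d-1}$, Lemma~\ref{lem_sphere}, \eqref{split} and~\eqref{Vh} give
\begin{equation}\label{Ldet}
L\det(x)=V_b\det(x)=\Tr[\adj(x)\,b].
\end{equation}
If $\ker x=\R v$ with $v\neq0$, then $\adj(x)$ is a positive multiple of $vv^T$, and we get $v^Tbv\ge0$.

Let $d\ge3$. Every balanced vector is a limit of vectors such that $0<|v_i|<\sum_{j\ne i}|v_j|$ for all $i$: it suffices to increase all the $|v_i|$ by the same small amount. So we only need to find $x$ with kernel $\R v$ for such a vector $v$. Let $q$ be the orthogonal projection on $v^\perp$ and $r_i=\sqrt{1-\varepsilon q_{i,i}}$. For small $\varepsilon>0$, each length $r_i|v_i|$ is less than the sum of the others, so these lengths are the sides of a closed plane polygon. In other words, there are $w_i\in\R^2$ with $\|w_i\|=r_i$ and $\sum_iv_iw_i=0$. Then $x=(\langle w_i,w_j\rangle)_{i,j}+\varepsilon q$ is a correlation matrix with kernel $\R v$.

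For $d=2$, the balanced vectors are the multiples of $v=(1,\pm1)$, and $v^Tbv=2(\kp_1+\kp_2)(1\pm c_{1,2})$ is always nonnegative.
\end{proof}

This criterion contains both alternatives in~\eqref{weak}, and it is strictly weaker. For example, $d=3$, $a=c=I_3$ and $\kp=\diag(1,1,\frac14)$ give $b=\diag(1,1,-\frac12)$. This matrix is not positive semidefinite, but every balanced vector satisfies $v_3^2\le2(v_1^2+v_2^2)$.

\end{document}
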